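# Constant Recruitment Beats the First Best in Arbitrary Markets with Many Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many traders must be recruited before a truthful, budget-balanced, prior-independent mechanism obtains the first-best gains from trade (GFT) of the original market. Cai, Liaw, Mehta and Zhao [CLMZ24] showed that a constant number suffices for a single good, when buyers are i.i.d., sellers are i.i.d., and values stochastically dominate costs.

We remove all distributional assumptions on the original market and allow many goods. Our first main result concerns markets with unit-supply sellers. If the buyers have gross substitutes valuations, then 15 new buyers and 15 new sellers per good suffice, for *every* profile of the original traders. If the buyers have arbitrary valuations over sets of at most $L$ out of $d$ goods, then $O(dL)$ per good suffice. Stochastic dominance is required only among the recruits, who may be unrelated to the market they join. The mechanism is deterministic, dominant strategy incentive compatible and individually rational, and it never runs a deficit.

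Our second main result covers arbitrary combinatorial exchanges, in which every trader may both buy and sell. A number of recruits that depends only on the number of goods and the size of one trade again suffices. Here the budget is balanced in expectation over the recruits. Alternatively, it can be balanced always, and the first best is then reached with probability $1-\varepsilon$ using a number of recruits logarithmic in $1/\varepsilon$.

## 1 Introduction

This paper is about the gains from trade (GFT) that a platform can obtain when both its buyers and its sellers are strategic. Myerson and Satterthwaite [MS83] proved that no incentive compatible, individually rational and budget-balanced mechanism is efficient, even with one trader on each side. The efficient GFT, called the *first best*, is therefore out of reach. The best feasible mechanism is complicated and depends on the prior.

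Bulow and Klemperer [BK96] suggested a way around a similar difficulty in auctions: recruit more participants, and use a mechanism that needs no prior. Babaioff, Goldner and Gonczarowski [BGG20] brought this idea to double auctions. They considered $m$ i.i.d. buyers and $n$ i.i.d. sellers of one good, where the buyers' distribution first-order stochastically dominates (FSD) the sellers'. With $n(m+4\sqrt m)$ more buyers, a variant of McAfee's Trade Reduction [McA92] matches the original first best. Cai, Liaw, Mehta and Zhao [CLMZ24] then showed that $O(1)$ recruits suffice if both sides are recruited. For a single-good market that is not i.i.d., they obtained a $(1-\varepsilon)$-approximation from $O(1/\varepsilon)$ recruits.

Two questions remain. The first is whether the exact guarantee needs an i.i.d. market. Both of the earlier proofs compare markets by permuting the traders' quantiles, so they need the recruits to resemble the original traders. The second is whether the guarantee survives with several goods. Riders choose among services, and spectrum buyers want packages. Such traders have multi-dimensional types, market-clearing prices may not exist, and there is no last trade to reduce.

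We answer both questions. A constant number of recruits per good suffices in multi-dimensional markets, and the original market may be chosen by an adversary. The main idea is to use the recruits as a *dealer* who will buy or sell a few units of each good at quoted prices. We design mechanisms whose loss from incentives is proportional to the distance between the market's prices and the quotes. Trading with the dealer gains a larger multiple of the same distance.

### 1.1 Our results

There are $d$ goods, each available in any number of units. A *recruitment of size $c$* adds, for every good $j$, $c$ buyers who each want one unit of $j$ and $c$ sellers who each own one. It is an *FSD recruitment* if, for every $j$, the new values are i.i.d. from some $F_{B,j}$, the new costs are i.i.d. from some $F_{S,j}$, and $F_{B,j}$ FSD $F_{S,j}$. These distributions have finite means and are unknown to the mechanism.

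We write $\mathrm{OPT}$ for the first-best GFT of the original traders. DSIC, IR and WBB stand for dominant strategy incentive compatible, ex-post individually rational and ex-post weakly budget balanced. Table 1 lists the bounds.

| Original market | Assumption on it | Recruits | Source |
|---|---|---|---|
| One good | i.i.d., FSD | $n(m+4\sqrt m)$ buyers | [BGG20] |
| One good | i.i.d., FSD | $O(1)$ per side | [CLMZ24] |
| Gross substitutes buyers, unit sellers | no prior | $15$ per side and good | Theorem 1.1(a) |
| Arbitrary buyers, unit sellers | no prior | $O(dL)$ per side and good | Theorem 1.1(b) |
| Arbitrary exchange | no prior | $(2L)^{O(d)}$ per side and good | Theorem 1.2 |

*Table 1: Recruits that suffice to match the first best. $L$ bounds the number of units in one agent's trade. In the last row the budget is balanced in expectation.*

**Theorem 1.1.** *Consider a two-sided market in which every seller owns one unit of one good and every buyer has a valuation over sets of goods. Suppose that either*

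*(a) the buyers have gross substitutes valuations and $c\ge 15$, or*

*(b) the buyers have arbitrary valuations over sets of at most $L$ goods and $c\ge 50dL+1$.*

*Then there is a deterministic, prior-independent, DSIC, IR and WBB mechanism with the following guarantee. For every profile of the original traders and every FSD recruitment of size $c$, its expected GFT is at least $\mathrm{OPT}$.*

The expectation is over the recruits alone. Part (a) includes unit-demand and additive buyers. It is optimal up to a constant factor, since every good needs a recruit (Proposition D.1). Already for $d=1$, it gives the exact guarantee of [CLMZ24] with no assumption on the original market. We have not optimized the constants.

*Remark.* The theorem contains the usual Bulow–Klemperer statement. Suppose that all buyers are i.i.d., with any correlation across goods, and that the sellers of each good are i.i.d. If a buyer's value for good $j$ alone FSD the cost of $j$, for every $j$, then the recruits can come from the market's own populations. Unlike Trade Reduction, our mechanism treats recruits differently from other traders. In the i.i.d. model, assigning the role of recruit at random makes it symmetric.

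Our second result allows multi-dimensional types on both sides. It covers sellers with economies of scale and traders who swap one package for another.

**Theorem 1.2.** *Consider an exchange in which every trader has an arbitrary valuation over net trades of at most $L$ units. Let $c\ge 128\,dL(10L^2)^d+1$. There is a deterministic, prior-independent, DSIC and IR mechanism with the following guarantee. For every profile of the original traders and every FSD recruitment of size $c$, its expected GFT is at least $\mathrm{OPT}$ and its expected revenue is nonnegative.*

The bound is exponential in $d$, but it does not depend on the number of traders or on their values. It falls to $O(d^3)$ when every trader is a buyer or a seller who chooses one unit among the $d$ goods (Remark C.2).

Finally, dominance can be replaced by a weak overlap condition. In this version the budget is always balanced, even in exchanges.

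**Theorem 1.3.** *Take any of the settings above, and let $c_0$ be its lower bound on $c$. Suppose that the recruits are independent, though not necessarily identically distributed. Suppose also that each good $j$ has a number $q_j$, unknown to the mechanism, such that each new value is at least $q_j$ with probability at least $\gamma$, and each new cost is at most $q_j$ with probability at least $\gamma$. If*
$$c\ \ge\ \frac{c_0+8\ln(2d/\varepsilon)}{\gamma},$$
*then a deterministic, prior-independent, DSIC, IR and WBB mechanism has GFT at least $\mathrm{OPT}$ with probability at least $1-\varepsilon$, for every profile of the original traders.*

For one good this is $O(\log(1/\varepsilon)/\gamma)$ recruits. Under the same kind of condition, [CLMZ24] use $O(1/(\varepsilon\gamma^2))$ recruits. Their benchmark is different: they approximate the first best of the augmented market.

### 1.2 Additional Related Work

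The closest papers are [BGG20] and [CLMZ24]. The second introduced recruitment that is agnostic to the original market. The first also shows that, with no relation between the two distributions, no finite recruitment suffices for deterministic anonymous mechanisms.

**Approximations in two-sided markets.** Deng, Mao, Sivan and Wang [DMSW22] gave the first constant approximation to the first-best GFT in bilateral trade. The optimal factor is now known to be $1/2$ [LQRW26], and it extends to multi-dimensional markets with additive values and costs [BCW+26]. These results need a known prior. Without one, Segal-Halevi, Hassidim and Aumann [SHA18] use random halving to approach the first best in large markets with gross substitutes buyers and single-good sellers.

**Ideas that we build on.** Creating a budget surplus through phantom demand is the padding method of Chu [Chu09]. Seller Trade Reduction [BGG20] can be read as its single-good case. Section 3 starts from padding and adds the dealer and a price floor for sellers.

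Section 4 prices each agent using only the other agents' reports, as in Kovalenkov's approximately Walrasian mechanisms [Kov02]. Córdoba and Hammond [CH98] let one agent absorb the imbalance in a large economy. Milgrom and Watt [MW25] use markups to get a small loss and no deficit in nonconvex markets, with asymptotic incentive compatibility. Our analysis also uses Beck–Fiala rounding [BF81], a lattice argument of Topkis [Top78], and a determinant bound in the style of [CGST86].

## 2 Preliminaries

**Markets and gains from trade.** A net trade is a vector $x\in\mathbb Z^d$, whose positive entries are bought and whose negative entries are sold. We write $e_j$ for the unit vectors, $\mathbf 1$ for the all-ones vector, and $y^\pm=\max\{\pm y,0\}$. Trader $i$ has a valuation $v_i:\mathbb Z^d\to\mathbb R\cup\{-\infty\}$ with $v_i(0)=0$. The value $-\infty$ marks a trade that she cannot make.

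In an *exchange*, $v_i$ is arbitrary on $\{x:\|x\|_1\le L\}$ and equals $-\infty$ elsewhere.

In a *two-sided market*, roles are public. A seller of good $j$ can trade only $0$ or $-e_j$, and has a private cost $-v_i(-e_j)$. A buyer can make exactly the trades in $X=\{x\in\{0,1\}^d:\|x\|_1\le L\}$. For gross substitutes, defined in Appendix A, we take $L=d$.

The GFT of net trades $(x_i)$ with $\sum_i x_i=0$ is $\sum_i v_i(x_i)$. Its maximum for the original traders is $\mathrm{OPT}$.

**Mechanisms.** A mechanism maps reports to net trades that sum to zero, and to payments. Utilities are quasi-linear. The mechanism is DSIC if truthful reporting is optimal whatever the others report, and IR if truthful reporting always gives nonnegative utility. Its *revenue* is the money collected minus the money paid out. It is WBB if its revenue is nonnegative at every profile.

**Prices.** For $p\in\mathbb R^d$, let $u_i(p)=\max_x\{v_i(x)-p\cdot x\}$ and let $D_i(p)$ be the set of maximizers. The function $u_i$ is nonnegative and convex, with subdifferential $-\operatorname{conv}D_i(p)$. Let $U=\sum_i u_i$, summed over the original traders. Prices cancel when trades sum to zero, so
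$$\mathrm{OPT}\le U(p)\qquad\text{for every }p\in\mathbb R^d. \tag{2.1}$$

**The dealer.** Imagine a dealer who sells good $j$ at $a_j$ and buys it at $b_j\le a_j$. Let $\sigma_j=a_j-b_j$ be the *spread* of good $j$, and let $\sigma=\sum_j\sigma_j$. Obtaining a net quantity $z$ from the dealer costs
$$Q(z)=\sum_j\big(a_jz_j^+-b_jz_j^-\big).$$

**Definition 2.1.** A *dealer rule with capacity $h$* takes $(a,b)$ and the original traders' reports. It deterministically chooses their payments and their trades $x_i$, where $z=\sum_ix_i$ must satisfy $\|z\|_\infty\le h$. It must be DSIC and IR for every fixed $(a,b)$.

Its *net GFT* is $\sum_iv_i(x_i)-Q(z)$. Its *net revenue* is the sum of the traders' payments minus $Q(z)$. It has *loss $\Gamma$* if its net GFT is always at least $\mathrm{OPT}-\Gamma\sigma$.

We may measure prices from any origin $q$. To do so, replace $v_i(x)$ by $v_i(x)-q\cdot x$ and $(a,b)$ by $(a-q,b-q)$, run the rule, and add $q\cdot x_i$ to each payment. This leaves utilities, $\mathrm{OPT}$, net GFT and net revenue unchanged.

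The next lemma builds a dealer from the recruits.

**Lemma 2.2.** *Fix a dealer rule with capacity $h$ and integer loss $\Gamma$, and integers $c>K\ge h+\Gamma$. Among the recruits for good $j$, let $A_j$ be the $(K+1)$-th lowest cost and $B_j$ the $(K+1)$-th highest value. Let $R$ be the rule's net revenue at $a_j=A_j$ and $b_j=\min\{A_j,B_j\}$. Then there is a deterministic, prior-independent, DSIC and IR mechanism that satisfies, at every profile,*
$$\mathrm{GFT}\ge \mathrm{OPT}+\Gamma\sum_j(B_j-A_j),\qquad \mathrm{revenue}\ge R+\Gamma\sum_j(B_j-A_j)^+. \tag{2.2}$$
*For an FSD recruitment with $c\ge 2K+1$, we have $\mathbb E[B_j]\ge\mathbb E[A_j]$ for every $j$.*

*Proof.* For each good, put the $K$ cheapest recruited sellers and the $K$ highest recruited buyers *on call*, breaking ties by index. Run the dealer rule at the stated $(a,b)$. If $z_j>0$, call $z_j$ sellers of good $j$, and if $z_j<0$, call $-z_j$ buyers. If $B_j\ge A_j$, call $\Gamma$ more traders on each side. Traders on call are called in order of index. Called sellers receive $A_j$ and called buyers pay $B_j$. At most $K$ traders are called on each side, and the market clears.

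The original traders do not affect $(a,b)$, so the mechanism is DSIC and IR for them. Now consider a recruited seller. All reports that put her on call give the same set of traders on call and the same $A_j$, namely the $K$-th lowest cost of the others. These reports therefore give her the same outcome. All other reports give her utility zero. Truthful reporting puts her on call if her cost is below this price and leaves her off call if it is above. So it is optimal and gives nonnegative utility. Recruited buyers are symmetric.

Called sellers have cost at most $A_j$, and called buyers have value at least $B_j\ge b_j$. Hence the GFT and the revenue exceed the net GFT and the net revenue, respectively, by at least $\Gamma\sum_j(B_j-A_j)^+$. Since $\sigma_j=(A_j-B_j)^+$, this gives (2.2).

Finally, $B_j$ is the $(c-K)$-th lowest of $c$ values, and $c-K\ge K+1$. Generate values and costs from the same $c$ uniform quantiles. Under this coupling $B_j\ge A_j$, which proves the last claim. ∎

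## 3 Constant Recruitment Suffices in Two-sided Markets

In this section we prove Theorem 1.1. We measure prices from $b$. Thus $b=0$ and $Q(z)=\sum_j\sigma_jz_j^+$, and costs and prices may be negative.

### 3.1 Proof Techniques

Let
$$\Delta(p)=\sum_j\big((p_j-\sigma_j)^++(-p_j)^+\big)$$
be the $\ell_1$-distance from $p$ to the box between the dealer's two quotes. At market prices $p$, a dealer who trades up to $k$ units of each good creates a surplus of $k\Delta(p)$. So we want a rule whose loss from incentives is $O(\Delta(p)+\sigma)$, with a constant that does not grow with $k$ or with the market.

A first attempt is to add one unit of phantom demand for each good and run VCG among the buyers. The seller assigned to the phantom does not trade, and her cost caps what the other sellers are paid. This is truthful and has no deficit, but it loses too much. Suppose that $d=1$ and $\sigma=0$, that many sellers have cost $-1$, and that as many buyers have value $-\varepsilon$. The dealer gains only $\varepsilon$ per unit, while the excluded seller costs us almost $1$.

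In this example, competition makes the buyers pay almost the dealer's price. So there is enough money to let the last seller trade. We give every seller a *floor*: the lowest marginal price for her good that any buyer could face, capped at the dealer's bid. The excluded seller sells to the dealer if her cost is at most her floor.

The floor is affordable by its definition. A seller with a large surplus is now excluded only if her floor is far below the dealer's bid. In that case some slightly perturbed market has prices far from the quotes. Convexity then shows that the dealer gains a comparable amount in the actual market.

### 3.2 Construction of the Mechanism

Fix an integer $k\ge4$. For a collection $N$ of traders and $w\in\{1,2\}^d$, define
$$W_N(w)=\max\Big\{\sum_{i\in N}v_i(x_i)-Q(z)\ :\ z=w+\sum_{i\in N}x_i,\ \ \|z\|_\infty\le k\Big\}.$$
This is the best value that $N$ and the dealer can reach if they must set aside $w$. It is finite because $k\ge2$. We write $W$ when $N$ is the original market and $W_{-i}$ when buyer $i$ is removed.

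For each good $j$, form a *supply list*. It contains the original sellers of $j$, together with $k$ *dealer entries* of cost $0$ and $k$ dealer entries of cost $\sigma_j$. Sort the list by cost, breaking ties in a fixed order. Let $C_j(r)$ be the total cost of the first $r$ entries, or $\infty$ if the list is shorter than $r$.

For $|z_j|\le k$, the cheapest $z_j+k$ dealer entries cost $\sigma_jz_j^+$. Therefore
$$W(w)=\max\Big\{\sum_{\text{buyers }i}v_i(x_i)-\sum_jC_j(n_j+w_j+k)\Big\}, \tag{3.1}$$
where the maximum is over the buyers' bundles and $n_j$ is the number of buyers who receive $j$. The same formula holds for $W_{-i}$ with buyer $i$ omitted.

**Definition 3.1 (Padding with floors).**

1. Give the buyers bundles that attain (3.1) for $w=\mathbf 1$, breaking ties by a fixed order on allocations. Buyer $i$ pays $G_i(x_i)$, where
$$G_i(x)=W_{-i}(\mathbf 1)-W_{-i}(\mathbf 1+x).$$
2. Let $r_j=n_j+k$. The first $r_j$ entries of list $j$ are *active*. Entry $r_j+1$ is *marginal*, and $\theta_j$ denotes its cost.
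3. Let $f_j$ be the minimum of $0$ and all the differences $G_i(x+e_j)-G_i(x)$, over buyers $i$ and bundles with $x,x+e_j\in X$. The *floor* $\pi_\ell$ of a seller $\ell$ of good $j$ is the infimum of $f_j$ over all reports of $\ell$, with the other reports fixed.
4. An original seller sells if she is active, or if she is marginal and her cost is at most her floor. If she sells, she is paid the supremum of the reports at which she would sell.

The proofs of the following four lemmas are in Appendix B. The first holds for all valuations.

**Lemma 3.2.** *Padding with floors is a dealer rule with capacity $k+1$, and its net revenue is always nonnegative.*

To bound the GFT, call $(N,w)$ a *neighbor* if $w\in\{1,2\}^d$ and $N$ is obtained from the original market by deleting one buyer and resetting the cost of one seller. Define
$$\lambda_j=\sup\big\{\big(W_N(w+e_j)-W_N(w)\big)^+\ :\ (N,w)\text{ is a neighbor with }w_j=1\big\},$$
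with $\lambda_j=0$ if there are no neighbors. Every seller $\ell$ of good $j$ has $\pi_\ell\ge-\lambda_j$.

**Lemma 3.3.** *The net GFT is at least $W(\mathbf 1)-\sum_j\lambda_j$.*

**Lemma 3.4.** *If the buyers have gross substitutes valuations and $k=4$, then $W(\mathbf 1)-\sum_j\lambda_j\ge\mathrm{OPT}-2\sigma$.*

**Lemma 3.5.** *If $k=16dL$, then $W(\mathbf 1)-\sum_j\lambda_j\ge\mathrm{OPT}-8dL\sigma$ for arbitrary valuations.*

*Proof of Theorem 1.1.* In case (a), the rule has capacity $5$ and loss $2$, and we take $K=7$. In case (b), it has capacity at most $17dL$ and loss $8dL$, and we take $K=25dL$. In both cases $c\ge2K+1$. Apply Lemma 2.2. The mechanism is WBB because $R\ge0$. Taking expectations in (2.2) gives $\mathbb E[\mathrm{GFT}]\ge\mathrm{OPT}$. ∎

## 4 Recruitment in Arbitrary Exchanges

When both sides are multi-dimensional, there is no supply list to pad. Instead, each trader faces the least favorable market-clearing price that her presence could bring about. This protects incentives and the budget. It also causes some traders to leave their efficient trades. We show that their number is bounded independently of the size of the market, so the dealer can absorb the imbalance.

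Measure prices from $a$, and suppose for now that $b=a$, so that $Q=0$. Set
$$\kappa=2d(10L^2)^d,\qquad k=8L\kappa,\qquad \Phi(p)=U(p)+k\|p\|_1.$$
Let $S(p)$ be the set of maximizers of $p\cdot y$ over $y\in[-k,k]^d$. The excess demand at $p$ is the set
$$Z(p)=\sum_i\operatorname{conv}D_i(p)-S(p)=-\partial\Phi(p).$$
Define $Z_{-i}(p)$ in the same way without trader $i$, and let
$$P_i=\{p:\exists w\in Z_{-i}(p),\ \|w\|_1\le L\},\qquad P=\{p:\exists w\in Z(p),\ \|w\|_1\le 2L\}.$$
Then $P_i\subseteq P$. The subgradient inequality gives
$$\Phi(p)\le\Phi(p')+2L\|p-p'\|_\infty\qquad\text{for }p\in P,\ p'\in\mathbb R^d. \tag{4.1}$$
Since $\Phi(p)\ge k\|p\|_\infty$ and $k>2L$, taking $p'=0$ shows that $P$ is bounded. Subdifferentials have closed graphs, so $P$ and all the $P_i$ are compact.

Fix a minimizer $p^*$ of $\Phi$. Since $0\in Z(p^*)$, there are $x_i^*\in\operatorname{conv}D_i(p^*)$ whose sum $y^*$ lies in $S(p^*)$. By Fact A.1 we can choose them so that $x_i^*\in D_i(p^*)$ for all but at most $d$ traders. Call the traders with $x_i^*\in D_i(p^*)$ *integral*. Note that $-x_i^*\in Z_{-i}(p^*)$, so $p^*\in P_i$ for every $i$.

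**Definition 4.1 (Worst-price rule).** Let $T_i(x)=\max_{p\in P_i}p\cdot x$. Trader $i$ receives a trade $x_i$ that maximizes $v_i(x)-T_i(x)$, and pays $T_i(x_i)$. If she is integral and $x_i^*$ is a maximizer, she receives $x_i^*$.

Call a trader a *mover* if she is not integral or if $x_i\ne x_i^*$. The following lemma is proved in Appendix C.

**Lemma 4.2.** *There are at most $\kappa$ movers.*

**Lemma 4.3.** *The worst-price rule is a dealer rule with capacity $2k$. When $b=a$, its net revenue is nonnegative and its net GFT is at least $\mathrm{OPT}$.*

*Proof.* The menu $T_i$ does not depend on the report of $i$, and $T_i(0)=0$. So the rule is DSIC and IR. By Lemma 4.2, the total trade $z=\sum_ix_i$ satisfies
$$\|z-y^*\|_1\le2L\kappa\le k. \tag{4.2}$$
In particular $\|z\|_\infty\le2k$.

If $p_j^*>0$, then $y_j^*=k$, so $z_j\ge0$. Similarly, $z_j\le0$ if $p_j^*<0$. Since $p^*\in P_i$ for every $i$, the payments total at least $p^*\cdot z\ge0$.

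Let $M=\max_{p\in P}\|p\|_\infty$, attained at $\hat p$. For any trader $i$ and any $x\in D_i(p^*)$,
$$v_i(x_i)-p^*\cdot x_i\ \ge\ v_i(x_i)-T_i(x_i)\ \ge\ v_i(x)-T_i(x)\ \ge\ u_i(p^*)-2LM.$$
If $i$ is not a mover, the left side equals $u_i(p^*)$. Sum over the traders, and use (4.2) and $p^*\cdot y^*=k\|p^*\|_1$. This gives
$$\sum_iv_i(x_i)\ \ge\ U(p^*)-2L\kappa M+p^*\cdot z\ \ge\ \Phi(p^*)-4L\kappa M.$$
By (4.1) and (2.1),
$$\Phi(p^*)\ge\Phi(\hat p)-4LM\ge\mathrm{OPT}+(k-4L)M.$$
The lemma follows because $k\ge4L+4L\kappa$. ∎

*Proof of Theorem 1.2.* For general $b\le a$, run the worst-price rule as if $b$ were equal to $a$. The true cost $Q(z)$ is then $\sum_j\sigma_jz_j^-\le2k\sigma$. So the rule has loss $\Gamma=2k$ and net revenue $R\ge-\Gamma\sigma$.

Apply Lemma 2.2 with $K=4k$, for which $2K+1=128dL(10L^2)^d+1$. By (2.2), both $\mathrm{GFT}-\mathrm{OPT}$ and the revenue are at least $\Gamma\sum_j(B_j-A_j)$. This quantity has nonnegative expectation. ∎

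*Proof of Theorem 1.3.* Use the mechanism above for the given setting, where $c_0=2K+1$. In an exchange, cancel all trades and payments unless $A_j\le B_j$ for every $j$. This decision depends only on the quotes $A$ and $B$, so the incentive argument of Lemma 2.2 still applies. When trade is not cancelled we have $\sigma=0$, so the mechanism is WBB.

For each good $j$, the number of new values that are at least $q_j$ has mean $\mu\ge\gamma c\ge2K$. By the Chernoff bound, this number is at most $K$ with probability at most $e^{-\mu/8}\le\varepsilon/(2d)$. The same holds for the number of new costs that are at most $q_j$. So with probability at least $1-\varepsilon$ we have $A_j\le q_j\le B_j$ for all $j$. On this event, (2.2) gives $\mathrm{GFT}\ge\mathrm{OPT}$. ∎

## 5 Summary

A bounded number of recruits per good compensates for truthfulness, budget balance and the absence of a prior. This holds for any number of original traders and any valuations with bounded trade size. The recruits need only satisfy a condition among themselves.

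Three questions remain open. Is the factor $d$ in Theorem 1.1(b) needed when buyers have complements? Can the bound for exchanges be made polynomial in $d$ and $L$? Can one mechanism for exchanges have both the exact guarantee of Theorem 1.2 and the ex-post budget balance of Theorem 1.3? We have also not addressed the running time of the mechanisms.

## A Basic Facts and Claims

**Fact A.1 (Shapley–Folkman; see [Sta69]).** *Let $D_1,\dots,D_n\subseteq\mathbb R^d$. Every point of $\sum_i\operatorname{conv}D_i$ can be written as $\sum_ix_i$, with $x_i\in\operatorname{conv}D_i$ for all $i$ and $x_i\in D_i$ for all but at most $d$ indices.*

A valuation on $\{0,1\}^d$ is *gross substitutes* if, for all $p\le p'$ in $\mathbb R^d$ and all $x\in D(p)$, some $x'\in D(p')$ has $x'_j\ge x_j$ for every $j$ with $p'_j=p_j$.

**Fact A.2 ([AM02, FY03, Mur03]).**

*(i) For a gross substitutes valuation, $u$ is submodular: $u(p\vee p')+u(p\wedge p')\le u(p)+u(p')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.*

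*(ii) Suppose that each of $D_1,\dots,D_n$ is either a demand set of a gross substitutes valuation or the set of integer points of a box with integer corners. Then every integer point of $\sum_i\operatorname{conv}D_i$ lies in $\sum_iD_i$.*

Part (ii) holds because all these sets are $\mathrm M^\natural$-convex. Such sets are closed under sums and contain every integer point of their convex hulls.

**Claim A.3 (after [BF81]).** *Let $D_1,\dots,D_n$ be finite sets of vectors of $\ell_1$-norm at most $L$, and let $\bar x_i\in\operatorname{conv}D_i$. There are $x_i\in D_i$ with $\|\sum_ix_i-\sum_i\bar x_i\|_\infty\le2L$.*

*Proof.* Write each $\bar x_i$ as a convex combination of the points of $D_i$. Call a pair $(i,x)$ *fractional* if its weight lies strictly between $0$ and $1$. Suppose that there are $m>0$ fractional pairs. They involve at most $m/2$ indices $i$. Call coordinate $j$ *heavy* if the sum of $|x_j|$ over the fractional pairs exceeds $2L$. Fewer than $m/2$ coordinates are heavy.

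Keeping each index's total weight fixed, and each heavy coordinate of the weighted sum fixed, therefore imposes fewer than $m$ linear equations on the fractional weights. Move these weights along a nonzero solution until one reaches $0$ or $1$. Repeat until no pair is fractional. A coordinate of the weighted sum does not change while it is heavy, and it changes by at most $2L$ afterwards. ∎

## B Missing Proofs from Section 3

### B.1 Proof of Lemma 3.2

**Capacity.** Let $m_j\in[0,2k]$ be the number of active dealer entries. Then $n_j+k-m_j$ original sellers of $j$ are active. Hence
$$z_j=m_j-k-\mathbb 1[\text{the marginal entry of }j\text{ is a seller who sells}], \tag{B.1}$$
which lies in $[-k-1,k]$.

**Buyers' incentives.** By (3.1), the bundle of buyer $i$ maximizes $v_i(x)+W_{-i}(\mathbf 1+x)$ over $X$. So it maximizes $v_i(x)-G_i(x)$. The menu $G_i$ does not depend on her report, and $G_i(0)=0$. This gives DSIC and IR.

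**Sellers' incentives.** Suppose that seller $\ell$ is among the first $r_j+1$ entries and lowers her report by $\eta>0$. Then $C_j(r_j+1)$ falls by exactly $\eta$, and every finite $C_j(r)$ falls by at most $\eta$. The chosen allocation remains optimal in (3.1), and no new allocation becomes optimal. By the fixed tie-breaking order, *the buyers' allocation is unchanged*, and so is $r_j$.

The seller moves weakly earlier in the list, and her floor does not change. So if she sold before, she still sells. Her allocation is therefore monotone and she is paid her threshold, which gives DSIC and IR. The next step shows that the threshold is finite.

**What sellers receive.** Let $\rho_j=\max\{\theta_j,f_j\}$. We claim that a seller $\ell$ who sells good $j$ is paid at most $\rho_j$. Her actual report is at most $\theta_j$. Suppose that she would also sell at a report $s'>\rho_j$. By the previous step, $r_j$ is the same at both reports. At least $r_j$ other entries have cost at most $\theta_j<s'$, so she is not active at $s'$. Also $s'>f_j\ge\pi_\ell$, so she cannot sell as the marginal entry. This is a contradiction.

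**What the dealer receives.** We claim that $\sigma_jz_j^+\le\rho_jz_j$. If $z_j>0$, then $m_j>k$ by (B.1). So an entry of cost $\sigma_j$ is active, and $\sigma_j\le\theta_j\le\rho_j$.

If $z_j<0$, then either a dealer entry of cost $0$ is not active, or the marginal seller sells. In the second case her cost is at most her floor, which is at most $0$. In both cases $\theta_j\le0$. Hence $\rho_j\le0$, and $\rho_jz_j\ge0=\sigma_jz_j^+$.

Exactly $n_j-z_j$ original sellers sell good $j$. So the sellers and the dealer together receive at most $\sum_j\rho_jn_j$.

**What buyers pay.** It remains to show that $G_i(x_i)\ge\rho\cdot x_i$ for every buyer $i$. Let $y$ be the part of $x_i$ consisting of the goods with $f_j>\theta_j$. Adding these goods one at a time gives $G_i(y)\ge f\cdot y$.

The other buyers' bundles attain $W_{-i}(\mathbf 1+x_i)$, using the first $r_j+1$ entries of each list. If only $\mathbf 1+y$ is set aside, they can keep their bundles and drop the marginal entry of every good in $x_i-y$. Thus
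$$G_i(x_i)-G_i(y)=W_{-i}(\mathbf 1+y)-W_{-i}(\mathbf 1+x_i)\ge\theta\cdot(x_i-y).$$
Adding the two bounds gives $G_i(x_i)\ge\rho\cdot x_i$. So the net revenue is nonnegative. ∎

### B.2 Proof of Lemma 3.3

By (3.1), $W(\mathbf 1)$ is the buyers' total value minus the cost of all active and marginal entries. By (B.1), $z_j\le m_j-k$, so $Q(z)$ is at most the cost of the active dealer entries. Hence the net GFT is at least $W(\mathbf 1)+\sum_{j\in J}\theta_j$, where $J$ is the set of goods whose marginal entry is a dealer entry or a seller who does not sell. A dealer entry has $\theta_j\ge0$. A marginal seller $\ell$ who does not sell has $\theta_j>\pi_\ell\ge-\lambda_j$. Since every $\lambda_j\ge0$, the lemma follows. ∎

### B.3 Prices in Neighboring Markets

The next two proofs use the following observations. Write $U_N=\sum_{i\in N}u_i$.

**Duality.** For every $t>0$, the maximum of $p\cdot z-Q(z)$ over $z\in[-t,t]^d$ is $t\Delta(p)$. Let $S_t(p)$ be the set of maximizers. For integer $t$, it is a box with integer corners. Whenever $z=w+\sum_{i\in N}x_i$, we have the identity
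$$\sum_{i\in N}v_i(x_i)-Q(z)=\sum_{i\in N}\big(v_i(x_i)-p\cdot x_i\big)-p\cdot w+\big(p\cdot z-Q(z)\big). \tag{B.2}$$
It follows that, for every $p$,
$$W_N(w)\le U_N(p)-p\cdot w+k\Delta(p). \tag{B.3}$$

**Minimizers.** Since $\Delta$ is the distance to a box that contains $0$ and has $\ell_1$-diameter $\sigma$,
$$\|p\|_1\le\Delta(p)+\sigma,\qquad\|p-p'\|_1\le\Delta(p)+\Delta(p')+\sigma. \tag{B.4}$$
So for $t>2$ and $\|w\|_\infty\le2$, the convex function $U_N(p)-p\cdot w+t\Delta(p)$ has a minimizer. At any minimizer, zero is a subgradient. That is,
$$\text{there are }\bar x_i\in\operatorname{conv}D_i(p)\text{ with }\ \bar z:=w+\sum_{i\in N}\bar x_i\in S_t(p). \tag{B.5}$$

**Slopes.** For a neighbor $(N,w)$, let $\varphi(p)=U_N(p)-p\cdot w-U(p)$. Then
$$\text{along every coordinate, the slopes of }\varphi\text{ lie in }[-3,1]. \tag{B.6}$$
Indeed, deleting a buyer contributes a slope in $[0,1]$. Resetting a seller's cost contributes a slope in $[-1,1]$. The term $-p\cdot w$ contributes a slope in $[-2,-1]$.

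### B.4 Proof of Lemma 3.4

Here $k=4$. Apply Fact A.2(ii) to (B.5) with $t=k$, viewing $-w$ as an integer point of $\sum_i\operatorname{conv}D_i(p)-S_k(p)$. It shows that we may take $\bar x_i\in D_i(p)$ for every $i$. By (B.2), equality holds in (B.3) at every minimizer of the right side. This applies to the original market and to all neighbors.

Let $F=U+4\Delta$, and let $\underline p$ minimize $H(p)=F(p)+2\,\mathbf 1\cdot p$. The function $H$ is submodular. This follows from Fact A.2(i) for the buyers' terms, and all its other terms are separable.

**Bounding the $\lambda_j$.** Fix a neighbor $(N,w)$, and let $p$ minimize the right side of (B.3). That function equals $H+\psi$, where $\psi(p)=\varphi(p)-2\,\mathbf 1\cdot p$. By (B.6), $\psi$ is strictly decreasing in every coordinate. Submodularity gives
$$H(p\vee\underline p)-H(p)\le H(\underline p)-H(p\wedge\underline p)\le0.$$
If $p\vee\underline p\ne p$, then $H+\psi$ would be strictly smaller at $p\vee\underline p$ than at $p$. Hence $p\ge\underline p$.

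For $w_j=1$, use equality in (B.3) at $w$ and the inequality at $w+e_j$. This gives
$$W_N(w+e_j)-W_N(w)\le-p_j\le-\underline p_j.$$
The vector $\underline p$ is the same for all neighbors, so
$$\sum_j\lambda_j\le\alpha:=\sum_j(-\underline p_j)^+.$$

**Bounding $W(\mathbf 1)$.** Let $p^\circ$ minimize $F(p)-\mathbf 1\cdot p$, so that $W(\mathbf 1)=F(p^\circ)-\mathbf 1\cdot p^\circ$. Let $\beta=\sum_j(p_j^\circ-\sigma_j)^+$. Then $\mathbf 1\cdot p^\circ\le\beta+\sigma$ and $\mathbf 1\cdot\underline p\ge-\alpha$. Also $\Delta(p^\circ)\ge\beta$ and $\Delta(\underline p)\ge\alpha$. By (2.1) and the choice of $\underline p$,
$$F(p^\circ)\ge\mathrm{OPT}+4\beta,$$
$$F(p^\circ)\ge F(\underline p)+2\,\mathbf 1\cdot\underline p-2\,\mathbf 1\cdot p^\circ\ge\mathrm{OPT}+2\alpha-2\beta-2\sigma.$$
Averaging gives $F(p^\circ)\ge\mathrm{OPT}+\alpha+\beta-\sigma$. Therefore
$$W(\mathbf 1)\ge\mathrm{OPT}+\alpha-2\sigma\ge\mathrm{OPT}+\sum_j\lambda_j-2\sigma.\qquad∎$$

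### B.5 Proof of Lemma 3.5

With complements, (B.3) need not be tight. We therefore keep part of the dealer's capacity for rounding. Let $t=k-2L\ge14dL$ and $F=U+t\Delta$.

**Rounding.** Let $(N,w)$ be a neighbor, or the original market with $w=\mathbf 1$. Choose a minimizer $p$ of $U_N(p)-p\cdot w+t\Delta(p)$, and call it the *price* of $(N,w)$. Apply Claim A.3 to (B.5). We obtain $x_i\in D_i(p)$ such that $z=w+\sum_ix_i$ satisfies $\|z-\bar z\|_\infty\le2L$. In particular $\|z\|_\infty\le k$.

In coordinate $j$, the function $z\mapsto p\cdot z-Q(z)$ has slope $p_j$ or $p_j-\sigma_j$. Moreover,
$$\sum_j\max\{|p_j|,|p_j-\sigma_j|\}\le\Delta(p)+\sigma.$$
So moving from $\bar z$ to $z$ lowers this function by at most $2L(\Delta(p)+\sigma)$. By (B.2),
$$W_N(w)\ge U_N(p)-p\cdot w+(t-2L)\Delta(p)-2L\sigma. \tag{B.7}$$

Let $p^\circ$ be the price of the original market. Let $M$ be the supremum of $\Delta(p)$ over $p^\circ$ and the prices of all neighbors.

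**Bounding $W(\mathbf 1)$.** The price $p$ of a neighbor minimizes $F+\varphi$. By (B.6), $F(p)\le F(p^\circ)+3\|p-p^\circ\|_1$, and this also holds trivially for $p=p^\circ$. With (2.1) and (B.4), we get
$$\mathrm{OPT}+t\Delta(p)\le F(p^\circ)+3\Delta(p)+3\Delta(p^\circ)+3\sigma.$$
Since $t>3$, the supremum $M$ is finite, and $F(p^\circ)\ge\mathrm{OPT}+(t-6)M-3\sigma$. Now apply (B.7) to the original market, using $\mathbf 1\cdot p^\circ\le M+\sigma$. This gives
$$W(\mathbf 1)\ge\mathrm{OPT}+(t-7-2L)M-(4+2L)\sigma. \tag{B.8}$$

**Bounding the $\lambda_j$.** Let $(N,w)$ be a neighbor with $w_j=1$ and price $p$. Subtract (B.7) at $w$ from (B.3) at $w+e_j$, and use $-p_j\le\Delta(p)$. We obtain
$$W_N(w+e_j)-W_N(w)\le-p_j+4L\Delta(p)+2L\sigma\le5LM+2L\sigma.$$
Hence $\sum_j\lambda_j\le5dLM+2dL\sigma$. Subtracting this from (B.8) proves the lemma, because $7+2L+5dL\le14dL\le t$ and $4+2L+2dL\le8dL$. ∎

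## C Missing Proofs from Section 4

**Claim C.1.** *For every $p\in P$, at most $d(2L)^d$ integral traders have $x_i^*\notin D_i(p)$.*

*Proof.* Let $\nu$ be the number of these traders, and let $\delta=p^*-p$. Since $p\in P$, there are $\bar x_i\in\operatorname{conv}D_i(p)$ and $y\in S(p)$ such that $w=\sum_i\bar x_i-y$ has $\|w\|_1\le2L$. Since $\sum_ix_i^*=y^*$,
$$w=\sum_i(\bar x_i-x_i^*)+\sum_j(y_j^*-y_j)e_j.$$

Take $x\in D_i(p)$ and $x'\in D_i(p^*)$. Adding the two optimality inequalities gives $\delta\cdot(x-x')\ge0$, strictly if $x'\notin D_i(p)$. Each $\bar x_i-x_i^*$ is a convex combination of such differences, and for an integral trader we can take $x'=x_i^*$ throughout. Likewise, $\delta_j(y_j^*-y_j)\ge0$ for each $j$.

So $w$ is a nonnegative combination of vectors from the finite set
$$\mathcal A=\{g\in\mathbb Z^d:\|g\|_1\le2L,\ \delta\cdot g\ge0\},$$
and the vectors with $\delta\cdot g>0$ have total weight at least $\nu$.

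Maximize the total weight on those vectors over all nonnegative combinations of $\mathcal A$ that equal $w$. This linear program is bounded, since such a vector $g$ has weight at most $(\delta\cdot w)/(\delta\cdot g)$. It therefore has an optimal solution supported on $r\le d$ linearly independent vectors. Choose $r$ coordinates on which they form a nonsingular matrix. Its determinant is a nonzero integer. By Cramer's rule and Hadamard's inequality, each weight is at most $(2L)^r$. Hence $\nu\le d(2L)^d$. ∎

*Proof of Lemma 4.2.* Group the integral movers by the difference $g=x_i-x_i^*$. There are at most $(4L+1)^d$ groups. For each $g$, let $p^g$ minimize $p\cdot g$ over $P$.

Take a mover $i$ in group $g$, and let $p\in P_i$ attain $T_i(x_i^*)$. Ties were broken in favor of $x_i^*$, so
$$v_i(x_i)-v_i(x_i^*)>T_i(x_i)-T_i(x_i^*)\ge p\cdot g\ge p^g\cdot g.$$
Thus $x_i^*\notin D_i(p^g)$. The price $p^g$ is common to the group, so by Claim C.1 the group has at most $d(2L)^d$ members. Adding the traders who are not integral, the number of movers is at most
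$$d+d(4L+1)^d(2L)^d\le2d(10L^2)^d=\kappa.\qquad∎$$

**Remark C.2.** Suppose that each trader is known to be either a buyer with trades $\{0,e_1,\dots,e_d\}$ or a seller with trades $\{0,-e_1,\dots,-e_d\}$. Then every nonzero difference above is one of the $d(d+1)$ vectors $\pm e_j$ and $e_j-e_{j'}$, and we can restrict $\mathcal A$ to these. They form a totally unimodular matrix, so each weight in Claim C.1 is at most $\|w\|_1\le2$. We may therefore take $\kappa=d+2d^2(d+1)$ throughout Section 4, which gives $c=O(d^3)$.

## D Lower Bound

**Proposition D.1.** *No mechanism has the guarantee of Theorem 1.1 if some good has no recruited seller. No mechanism has the guarantee of Theorem 1.2 if some good has fewer than $L$ recruited sellers. Both statements hold even for randomized mechanisms whose budget is balanced only in expectation.*

*Proof.* Let $j$ be the good in question. Let $r=1$ in the first case and $r=L$ in the second. Give all recruits value or cost $0$, so that the FSD condition holds. The original market has two traders. The buyer has value $v$ if she receives $r$ units of $j$, and $0$ otherwise. The seller can sell only a block of $r$ units of $j$, at cost $s\ge0$.

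The recruits cannot supply $r$ units. So whenever $v>s$, reaching $\mathrm{OPT}=v-s$ requires both original traders to trade with probability one.

Fix $v>s$. The buyer could report any $v'>s$, still trade, and by IR pay at most $v'$ in expectation. By DSIC she therefore pays at most $s$. Symmetrically, the seller receives at least $v$. By IR, no recruit makes a positive payment. The expected revenue is thus at most $s-v<0$. ∎
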